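# An elementary proof that Japanese Prüfer domains are universally Japanese

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu proved that a Japanese Prüfer domain is universally Japanese. His proof relies on Kuhlmann's generalized stability theorem and on a reduction to the absolutely integrally closed case. We give a short direct proof that uses only textbook commutative algebra. The stability theorem is replaced by Lagrange interpolation and a dimension count.

## 1. Introduction

A domain is *N-2*, or *Japanese*, if its integral closure in every finite extension of its fraction field is a finite module over it. A ring $D$ is *universally Japanese* if every domain of finite type over $D$ is N-2. A *Prüfer domain* is a domain whose localizations at primes are valuation rings.

**Theorem** (Lyu [L]). *A Prüfer domain is N-2 if and only if it is universally Japanese.*

In particular, every N-2 valuation ring and every absolutely integrally closed Prüfer domain is universally Japanese.

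**Previous work.** The case of a field is due to E. Noether, and the Noetherian counterpart to Nagata. Closely related results over valuation rings occur in Temkin's proof of the reduced fibre theorem [T, Theorem 3.5.5], for separably closed fields, and in Ducros [Du], for defectless fields with divisible value group. Both rest on the analytic finiteness theorem of Grauert and Remmert.

To my knowledge, [L] contains the only previous proof of the full theorem. Its deepest input is the generalized stability theorem [K], which also has a model-theoretic proof [DHLY, Appendix A].

**What is new.** The contribution is the proof, and chiefly that of Proposition 2 below. The main ingredients of [L] are replaced as follows.

| In [L] | Here |
|---|---|
| The stability theorem and the classification of N-2 valuation rings | Interpolation and a dimension count (§3) |
| Passage to the absolute integral closure and back, using openness of smooth and flat loci | Not needed, since §3 finds generators that work at all maximal ideals at once |
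| Finite presentation of flat modules, coherence of polynomial rings, and a dualizing module | One saturation lemma, proved in full (§4) |
| Zariski's Main Theorem | A homogeneous system of parameters (§5) |

The proof makes no case distinction on characteristic, separability, rank or value group. It uses no henselization, completion or ramification theory.

**Credit for ideas.** From [L] we keep the plan of controlling the normalization by the generic fibre and the Gauss valuations, and the easy reduction in Lemma 5. Comparing a space of functions with bounded poles to its reduction is a classical method in the theory of valued function fields [De, GMP]; compare also [DHLY, Appendix A]. Lemma 3 is a known consequence of results of Nagata [N] and Raynaud–Gruson [RG]. Our proof of it combines the usual homogenization argument with a finiteness property of monomial ideals (see [M]). Hilbert series are used for the same saturation problem in [DVY]. No result of these papers is assumed in the proof.

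## 2. Standard facts

Throughout, $D$ is a Prüfer domain with fraction field $K$, and "finite" means finitely generated as a module. Valuations have arbitrary rank and are written multiplicatively. Besides basic properties of integral extensions, valuations and graded rings, we use the following textbook facts [B, E, G].

* Finite torsion-free $D$-modules are projective, and they are free if $D$ is local. Prüfer domains are normal. A quotient of $D$ by a prime is Prüfer, and so is the integral closure of $D$ in an algebraic extension of $K$.
* Integral closure commutes with localization, and polynomial rings over normal domains are normal. If $R$ is a normal domain, an element of a finite extension of $\operatorname{Frac}R$ is integral over $R$ exactly when its characteristic polynomial has coefficients in $R$.
* Polynomial rings in finitely many variables over a field are N-2 (Noether).

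**Lemma 1.** *Let $E$ be a finite $D$-submodule of a $K$-vector space, and let $U$ be a $K$-subspace. Then $U\cap E$ is a direct summand of $E$, hence finite projective.*

*Proof.* The quotient $E/(U\cap E)$ is finite and torsion-free, hence projective. ∎

We also recall the Nagata ring. Let $X=(x_1,\dots,x_n)$ with $n\ge1$. Let $\Sigma\subset D[X]$ be the set of polynomials whose coefficients generate the unit ideal, and put $D(X)=\Sigma^{-1}D[X]$.

Suppose an ideal of $D[X]$ lies in $\mathfrak m[X]$ for no maximal ideal $\mathfrak m$ of $D$. Then it contains finitely many $g_j$ whose coefficients together generate $D$, so it contains the element $\sum_j x_1^{je}g_j$, which lies in $\Sigma$ for large $e$. Hence the maximal ideals of $D(X)$ are the ideals $\mathfrak mD(X)$.

The local ring at $\mathfrak mD(X)$ is $D_{\mathfrak m}(X)$. This is the valuation ring of the *Gauss valuation* on $K(X)$, given on polynomials by
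$$\Big|\sum c_\nu X^\nu\Big|_{\mathfrak m}=\max_\nu|c_\nu|_{\mathfrak m}.$$
So $D(X)$ is a Prüfer domain, and it consists of the $f\in K(X)$ with $|f|_{\mathfrak m}\le1$ for all $\mathfrak m$. It follows that
$$D(X)\cap K[X]=D[X],\qquad D(X)(y)=D(X,y).\tag{1}$$

## 3. One variable

**Proposition 2.** *If $D$ is N-2, then $D(x)$ is N-2.*

*Proof.* Let $L/K(x)$ be an extension of finite degree $d$. Let $B$ and $C$ be the integral closures of $D[x]$ and $K[x]$ in $L$. We must show that $\Sigma^{-1}B$ is finite over $D(x)$.

Let $\Omega$ be an algebraic closure of $K(x)$. List the $K(x)$-embeddings $L\to\Omega$ as $\sigma_1,\dots,\sigma_d$, each repeated according to the inseparable degree. The characteristic polynomial of $f\in L$ is
$$\prod_{i=1}^d(T-\sigma_if)=T^d+a_1(f)T^{d-1}+\dots+a_d(f).$$
Note that $a_i(pf)=p^ia_i(f)$ for $p\in K(x)$.

Choose a basis $e_1,\dots,e_d\in C$ of $L/K(x)$, and an integer $c\geq1$ with $\deg a_i(e_j)\le ic$ for all $i,j$. Then each $e_j/x^c$ is integral over $K[1/x]$. Put $N=dc$ and
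$$W=\operatorname{span}_K\{x^le_j:\ 0\le l\le N-c,\ 1\le j\le d\},\qquad M=W\cap B.$$
Then
$$\dim_KW=d(N+1)-N>(d-1)(N+1).\tag{2}$$
Every $w\in W$ lies in $C$, and $w/x^N$ is integral over $K[1/x]$. Therefore
$$a_i(w)\in K[x],\qquad \deg a_i(w)\le iN\qquad(w\in W).\tag{3}$$
We show that $M$ is finite over $D$ and that it generates $\Sigma^{-1}B$ over $D(x)$.

**Step 1: $M$ is finite.** Let $D^+$ be the integral closure of $D$ in an algebraic closure $\overline K$ of $K$. Put $\alpha_0=0$. For $1\le j\le dN$, choose a root $\alpha_j\in D^+$ of $\prod_{l<j}(T-\alpha_l)-1$. The differences $\alpha_j-\alpha_l$, for $j\ne l$, are then units of $D^+$. By Lagrange interpolation and $D^+\cap K=D$, a polynomial in $K[x]$ of degree at most $dN$ lies in $D[x]$ if and only if its values at all the $\alpha_j$ lie in $D^+$.

Since $\overline K$ is algebraically closed, the $K$-algebra map $K[x]\to\overline K$, $x\mapsto\alpha_j$, extends to a homomorphism $\varphi_j$ on the integral closure of $K[x]$ in $\Omega$. With $s=d(dN+1)$, define a $K$-linear map
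$$\Phi:W\to\overline K^{\,s},\qquad w\mapsto(\varphi_j\sigma_iw)_{i,j}.$$
For each $j$ we have
$$\prod_i(T-\varphi_j\sigma_iw)=T^d+\sum_i a_i(w)(\alpha_j)\,T^{d-i}.$$
If $\Phi(w)=0$, then every $a_i(w)$ vanishes at $dN+1$ points and is zero by (3), so $w=0$. Thus $\Phi$ is injective. The same identity and (3) give
$$\Phi(w)\in(D^+)^s\iff\text{all }a_i(w)(\alpha_j)\in D^+\iff\text{all }a_i(w)\in D[x]\iff w\in M.$$

Since $W$ is finite-dimensional, $\Phi(W)\subset(K')^s$ for some finite extension $K'/K$. The ring $D'=D^+\cap K'$ is finite over $D$, because $D$ is N-2. So $M\cong\Phi(W)\cap(D')^s$ is finite by Lemma 1.

**Step 2: localization and a norm inequality.** The equality $\Sigma^{-1}B=D(x)M$ can be checked at the maximal ideals of $D(x)$. So it suffices to prove $B\subset D_{\mathfrak m}(x)M$ for each maximal ideal $\mathfrak m$ of $D$. The formation of $B$ and of $M=W\cap B$ commutes with localization at $\mathfrak m$.

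We may therefore assume that $D$ is a valuation ring, with maximal ideal $\mathfrak m$ and residue field $k$. The finite module $M$ is now free. Its rank is $\dim_KW$, because $W\subset C=KB$.

Extend the Gauss valuation to $\Omega$, and put $\|f\|=\max_i|\sigma_if|$ for $f\in L$. The coefficients of a monic polynomial all have value at most $1$ exactly when its roots do. Hence $B=\{f\in C:\|f\|\le1\}$, and so
$$\pi B=\{f\in C:\|f\|\le|\pi|\}\qquad(\pi\in D).\tag{4}$$
We claim that
$$\|w\|\le\|w-u\|\qquad\text{for all }w\in W,\ u\in x^{N+1}C.\tag{5}$$

Suppose instead that $\|w-u\|<\rho:=\|w\|$. Then $\|u\|\le\rho$. By telescoping, $a_i(w)-a_i(u)$ is, up to sign, a sum of products of $i$ factors. In each product one factor is a conjugate of $w-u$, and the others are conjugates of $w$ or $u$. Thus $|a_i(w)-a_i(u)|<\rho^i$.

The polynomial $a_i(u)$ is divisible by $x^{i(N+1)}$, so by (3) it has no monomial in common with $a_i(w)$. The definition of the Gauss valuation now gives
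$$|a_i(w)|\le|a_i(w)-a_i(u)|<\rho^i\qquad(1\le i\le d).$$
But some conjugate $z$ of $w$ has $|z|=\rho$, and $z^d=-\sum_i a_i(w)z^{d-i}$. This gives $\rho^d<\rho^d$, a contradiction. So (5) holds.

**Step 3: counting dimensions.** Finitely generated ideals of $D$ are principal, so $\mathfrak mB=\bigcup_{\pi\in\mathfrak m}\pi B$. If $p\in D[x]\setminus\mathfrak m[x]$, then $\|pf\|=\|f\|$ for all $f$. By (4), the $k[x]$-module $B/\mathfrak mB$ is therefore torsion-free.

Let $F\subset B/\mathfrak mB$ be the $k[x]$-submodule generated by the image of $M$. It is finite and torsion-free, hence free of some rank $r$. The natural map
$$M/\mathfrak mM\longrightarrow F/x^{N+1}F$$
is injective. Indeed, if $w\in M$ maps to zero, then $w-u\in\pi B$ for some $u\in x^{N+1}B$ and $\pi\in\mathfrak m$. By (4) and (5), $w\in W\cap\pi B=\pi M$.

Comparing dimensions over $k$ and using (2), we get
$$r(N+1)\ge\dim_KW>(d-1)(N+1).$$
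Hence $r\ge d$. So there are $w_1,\dots,w_d\in M$ whose images in $B/\mathfrak mB$ are linearly independent over $k[x]$.

Let $b\in B$. Since $[L:K(x)]=d$, there is a nontrivial relation $qb=\sum_i p_iw_i$ with $q,p_i\in K[x]$. After dividing by a coefficient of largest value, we may assume that $q,p_1,\dots,p_d$ lie in $D[x]$ and do not all lie in $\mathfrak m[x]$. The independence of the images of the $w_i$ forces $q\notin\mathfrak m[x]$. Thus $q$ is a unit of $D(x)$, and $b\in D(x)M$. ∎

## 4. Polynomial rings

Let $X=(x_1,\dots,x_n)$ with $n\ge1$.

**Lemma 3.** *If $U\subset K[X]^r$ is a $K[X]$-submodule, then $H=U\cap D[X]^r$ is finite over $D[X]$.*

*Proof.* Let $H_j$ consist of the vectors in $H$ whose entries have degree at most $j$. By Lemma 1, it is a direct summand of the finite free $D$-module $(D[X]_{\le j})^r$. Let $h(j)$ be its rank.

The ring $Q=D[t,tx_1,\dots,tx_n]$, graded by powers of $t$, is a polynomial ring in $n+1$ variables of degree one. The module $G=\bigoplus_{j\ge0} H_jt^j$ is a graded submodule of $Q^r$. Because each $H_j$ is a direct summand, $G/\mathfrak mG$ is a graded submodule of $(Q/\mathfrak mQ)^r$ with Hilbert function $h$, for every maximal ideal $\mathfrak m$ of $D$.

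We claim that the modules $G/\mathfrak mG$ are generated in degrees at most some $e$ independent of $\mathfrak m$. Fix a monomial order. Over a field, a graded submodule has the same Hilbert function as its initial submodule, and it is generated in degrees at most $e$ if its initial submodule is [E, Chapter 15]. So it suffices to show that only finitely many monomial submodules have Hilbert function $h$. This is a statement about sets of monomials, and does not depend on the field.

Suppose there are infinitely many. Each degree contains finitely many monomials, so the pigeonhole principle gives infinite families $\mathcal F_0\supset\mathcal F_1\supset\cdots$ of them such that the members of $\mathcal F_j$ agree in degrees at most $j$. The common graded pieces form a monomial submodule $J$ with Hilbert function $h$. By Hilbert's basis theorem, $J$ is generated in degrees at most $j$ for some $j$. Every member of $\mathcal F_j$ then contains $J$, and so equals $J$ because the Hilbert functions agree. This contradiction proves the claim.

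Let $G'\subset G$ be the finite $Q$-submodule generated by $G_0,\dots,G_e$. Each $G_j/G'_j$ is a finite $D$-module that vanishes modulo every maximal ideal. By Nakayama's lemma, $G=G'$. Setting $t=1$ shows that $H$ is finite. ∎

**Proposition 4.** *If $D$ is N-2, then $D[X]$ is N-2.*

*Proof.* Let $L/K(X)$ be finite. Let $B$, $B'$ and $C$ be the integral closures in $L$ of $D[X]$, $D(X)$ and $K[X]$, respectively. Applying (1) to the coefficients of characteristic polynomials gives $B=B'\cap C$.

By Proposition 2, (1) and induction on $n$, the Prüfer domain $D(X)$ is N-2. So $B'$ is finite projective over $D(X)$, and there is a split injection $B'\to D(X)^r$. It extends to an injective $K(X)$-linear map $\psi:L\to K(X)^r$, and the splitting gives
$$\psi^{-1}\big(D(X)^r\big)=B'.\tag{6}$$

By Noether's theorem $C$ is finite over $K[X]$, so $g\psi(C)\subset K[X]^r$ for some nonzero $g\in K[X]$. We may take $g$ to be a unit of $D(X)$. Indeed, the coefficients of $g$ generate an invertible fractional ideal of $D$. If $c_0,\dots,c_s$ generate its inverse, then $g\sum_j c_jx_1^j$ has Gauss value $1$ at every maximal ideal of $D$.

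Replacing $\psi$ by $g\psi$ preserves (6) and makes $\psi(C)$ a submodule of $K[X]^r$. By (6) and (1),
$$B\cong\psi(B)=\psi(C)\cap D(X)^r=\psi(C)\cap D[X]^r.$$
This module is finite by Lemma 3. ∎

## 5. Proof of the theorem

**Lemma 5.** *If $D$ is N-2 and $\mathfrak p$ is a prime of $D$, then $D/\mathfrak p$ is N-2.*

*Proof.* Let $\ell$ be a finite extension of $\kappa=\operatorname{Frac}(D/\mathfrak p)$. It is generated by finitely many elements integral over $D/\mathfrak p$, hence by some of the roots of one monic polynomial over $D/\mathfrak p$. Lift that polynomial to a monic $q\in D[T]$. Let $E$ be the integral closure of $D$ in a splitting field of $q$, and let $\overline E$ be its quotient by a prime lying over $\mathfrak p$.

The ring $\overline E$ is finite over $D/\mathfrak p$. It is Prüfer, hence normal. Since $q$ splits over $\overline E$, the field $\ell$ embeds over $\kappa$ in $\operatorname{Frac}\overline E$. The integral closure of $D/\mathfrak p$ in $\ell$ is then $\ell\cap\overline E$, which is finite by Lemma 1 applied to $D/\mathfrak p$. ∎

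*Proof of the theorem.* A universally Japanese domain is N-2 by definition. Conversely, let $D$ be N-2, and let $A$ be a domain generated as a $D$-algebra by $z_1,\dots,z_s$. Let $\widetilde A$ be the integral closure of $A$ in a finite extension $L$ of $\operatorname{Frac}A$. We must show that $\widetilde A$ is finite over $A$. By Lemma 5 we may assume $D\subset A$.

Consider the graded domain
$$R=D[t,tz_1,\dots,tz_s]\subset A[t].$$
Let $\widetilde R$ be its integral closure in $L(t)$, and put $n=\operatorname{trdeg}_KL(t)=\dim(R\otimes_DK)$.

Fix a maximal ideal $\mathfrak m$ of $D$. Each $R_j$ is a finite torsion-free $D$-module, hence projective. So $R/\mathfrak mR$ has the same Hilbert function as $R\otimes_DK$, and therefore has dimension $n$. Lift a homogeneous system of parameters of $R/\mathfrak mR$ to homogeneous elements $y_1,\dots,y_n\in R$ of positive degree, and put $S=R/(y_1,\dots,y_n)$.

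For some $j$ we have $S_j=\mathfrak mS_j$. By Nakayama's lemma, some $g\in D\setminus\mathfrak m$ kills $S_j$. Since $S$ is generated in degree one, $g$ kills $S_i$ for all $i\ge j$. Induction on the degree shows that $R_0,\dots,R_{j-1}$ generate $R[1/g]$ as a module over
$$P=D[1/g][y_1,\dots,y_n].$$

Thus $R[1/g]$ is finite over $P$. Comparing transcendence degrees shows that the $y_i$ are algebraically independent over $K$. By Proposition 4 and localization, $P$ is N-2. Its integral closure in $L(t)$ is $\widetilde R[1/g]$, which is therefore finite over $R[1/g]$.

As $\mathfrak m$ varies, the elements $g$ generate the unit ideal of $D$, and so do finitely many of them. Hence $\widetilde R$ is finite over $R$. Inverting $t$, we find that $\widetilde R[1/t]=\widetilde A[t,t^{-1}]$ is finite over $R[1/t]=A[t,t^{-1}]$. Setting $t=1$ shows that $\widetilde A$ is finite over $A$. ∎

## 6. Two remarks

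**Nagata rings.** For any $n\ge1$, the conditions of the theorem are also equivalent to $D(x_1,\dots,x_n)$ being N-2, as stated in [L] for valuation rings. One direction follows from Proposition 2. For the other, let $D'$ be the integral closure of $D$ in a finite extension $K'$ of $K$. Then $D'\otimes_DD(X)=\Sigma^{-1}D'[X]$ is the integral closure of $D(X)$ in $K'(X)$, and finiteness descends along the faithfully flat map $D\to D(X)$.

**Stability.** An N-2 valuation ring is defectless [B, VI, §8.5, Theorem 2]. So Proposition 2 shows that the Gauss valuation on $K(X)$ is defectless whenever the valuation ring of $K$ is N-2, for instance when $K$ is algebraically closed. The case of the stability theorem that [L] takes as input is thus a consequence of the present argument.
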